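\documentclass[12pt,reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ah}{\hat\alpha}
\newcommand{\mb}{\bar\mu}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ov}{\overline}

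\title[Frozen spiral configurations]{Analysis of frozen spiral configurations
in a lattice of phase oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Kuramoto--Sakaguchi model on the square lattice with a small
non-zero phase lag, and ask which arrangements of spiral cores it can hold at
rest. We show that any finite or infinite set of well separated cores is the
defect set of a stable phase-locked state, provided that the net charge in every
region is at most a small multiple of its perimeter. Apart from the size of the
constant, this condition is also necessary. It follows that the plane carries
disordered frozen states, the lattice form of the vortex glass seen in
simulations of oscillatory media, and that a torus carries exponentially many
attractors. When the cores are far apart, all of them emit the same Archimedean
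spiral, up to reflection. The proof glues stable cores into an approximate
solution and then controls a corrector which is small only in gradient.
\end{abstract}
\maketitle

\section{Introduction}

A two-dimensional oscillatory medium which is started from disordered data often
fails to synchronise. It breaks up instead into many spiral waves, each of which
occupies a domain bounded by thin shocks. Such patterns can appear to be at
rest, and are then called \emph{frozen states} or \emph{vortex glasses}
\cite{HAB,AK}. The geometry of their domains was described in \cite{BHO}, and
patterns with many spirals are also seen in arrays of phase oscillators
\cite{KKJM}.

Whether such a state is really at rest is a delicate question. In the complex
Ginzburg--Landau equation the cores exert weak forces on each other \cite{ACW},
and long simulations show that the glass continues to evolve very slowly
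\cite{BAC}. The rigorous literature concerns mainly a single spiral: see
\cite{KH,Scheel,Jaramillo} for existence and \cite{SS} for a general theory. We
know of no proof, in a homogeneous medium of identical oscillators, that a stable
disordered array of spirals exists.

In the present work we study this question on a lattice, where cores can be
pinned. Paullet and Ermentrout \cite{PE} constructed a stable rotating wave with
one core on a finite square of phase oscillators. Bramburger constructed one on
the infinite lattice for odd coupling functions \cite{Br1}, continued it to
$\lambda$--$\omega$ systems \cite{Br2}, and studied its stability
\cite{Br3,Br4}. For odd coupling the model is a gradient flow, and its cores are
the screw dislocations of anti-plane lattice elasticity. In that setting stable
states with finitely many cores were obtained in \cite{ADGP} and by Hudson and
Ortner \cite{HO}. These cores emit no waves. Emission requires a coupling which
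is not odd, and then the energy on which those proofs rely is lost.

We prove that frozen states exist for such couplings, and we characterise their
possible defect sets up to a constant. The starting point is the idea of
\cite{HO}: copies of one strongly stable core are glued into an approximate
solution, whose stability is inherited from the core and is used to find an exact
solution nearby. Our estimates do not depend on the number of cores, which may be
infinite.

\subsection{Outline}
We consider the system
\begin{equation}\label{eq:model}
  \dot\theta_x=\sum_{y\sim x}H(\theta_y-\theta_x),\qquad H=f+qg,
\end{equation}
where $x$ runs over a square lattice, $f$ is odd, $g$ is even and $q\neq0$ is
small. The main example is the Sakaguchi coupling $\sin(t+\beta)-\sin\beta$.
After a rescaling of time it has $f(t)=\sin t$, $g(t)=1-\cos t$ and
$q=-\tan\beta$.

Our main result is Theorem \ref{th:main}, which gives a stable phase-locked state
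for every sufficiently sparse and balanced configuration of cores. Existence is
proved in \S\ref{sec:exist} and stability in \S\ref{sec:stab}. Theorem
\ref{th:dilute}, proved in \S\ref{sec:dilute}, identifies these states as
mosaics of spirals when the cores are far apart.

\section{Preliminaries}

\subsection{The lattice}
Let $\La:=(\Z+\frac12)^2$, and let $\La_M:=\La/M\Z^2$ be the torus of side $M$.
We label the unit cells by their centres $\xi\in\Z^2$. A \emph{bond} is a pair
$b=(x,y)$ of nearest neighbours, and a \emph{1-form} is a function on bonds with
$\phi_{xy}=-\phi_{yx}$. We write
\[
  Du_{xy}:=u_y-u_x,\qquad \ov u_{xy}:=u_x+u_y,\qquad
  \dv\phi(x):=\sum_{y\sim x}\phi_{xy},
\]
and $\curl\phi(\xi)$ is the sum of $\phi$ anticlockwise around $\xi$. In sums
$\sum_b$ each bond is counted once, so that
$\sum_x\zeta_x\dv\phi(x)=-\sum_b\phi_bD\zeta_b$. Norms without a subscript are
$\ell^2$ norms. For $z\in\La$ we set $S_r(z):=\{x:|x-z|_\infty\le r\}$, and
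$\|\phi\|_S$ is the $\ell^2$ norm over the bonds with both ends in $S$.

\subsection{Phases and charge}
A phase field is a map $\vartheta$ from $\La$ or $\La_M$ to $\R/2\pi\Z$. If no
two neighbours are antipodal, let $[D\vartheta]$ be the representative of
$D\vartheta$ with values in $(-\pi,\pi)$. The \emph{charge} of $\vartheta$ is the
integer-valued function $\frac1{2\pi}\curl[D\vartheta]$ on cells.

\subsection{Core configurations}
A \emph{configuration} is a function $\nu$ on cells with values in $\{-1,0,1\}$.
The cells with $\nu\ne0$ are its \emph{cores}. Their sides and corners are
\emph{core bonds} and \emph{core vertices}, and all other bonds are
\emph{regular}.

An \emph{$L$-block} is a set of cells $Lj+\{0,\dots,L-1\}^2$ with $j\in\Z^2$. On
a torus we require $M$ to be a multiple of $L$ with $M\ge4L$. For a finite union
$U$ of blocks, $\nu(U)$ is the sum of $\nu$ over $U$ and $p(U)$ is the number of
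block sides on its boundary.

\begin{definition}
A configuration is \emph{$(L,K)$-balanced} if its cores are at mutual
$\ell^\infty$ distance at least $L$, and
\begin{equation}\label{eq:balance}
  |\nu(U)|\le K\,p(U)\qquad\text{for every finite union $U$ of $L$-blocks.}
\end{equation}
\end{definition}

Conditions of this type occur in the theory of uniformly spread sets \cite{Lac}.
Summing $[D\vartheta]$ along the boundary of $U$ shows that
\begin{equation}\label{eq:necessary}
  \text{the charge of every phase field satisfies \eqref{eq:balance} with }K=L/2.
\end{equation}

\section{Main results}

\subsection{Assumptions and phase-locked states}
We assume throughout:
\begin{description}
\item[(H)] $f,g\in C^3(\R)$ are $2\pi$-periodic; $f$ is odd with $f'>0$ on
$(-\frac\pi2,\frac\pi2)$; $g$ is even with $g(0)=0$, $g''(0)=1$ and $g>0$ on
$(0,\frac\pi2]$.
\end{description}
The substitution $\theta\mapsto-\theta$ reverses the signs of $q$ and of all
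charges, so we take $q>0$. A \emph{phase-locked state} is a solution
$\theta(t)=\Om t+\vartheta$ of \eqref{eq:model}. The plane wave
$\vartheta_x=k\cdot x$ is one, with frequency
\[
  \omega(k):=2q\big(g(k_1)+g(k_2)\big).
\]
The letters $C$ and $c$ denote positive constants depending only on $f$ and $g$.

\subsection{Existence results}

\begin{theorem}\label{th:main}
There are $q_0,\eta_0>0$ depending only on $f$ and $g$, and for each
$q\in(0,q_0)$ a number $L_0(q)$, with the following property. Let $\nu\not\equiv0$
be an $(L,K)$-balanced configuration on $\La$ or $\La_M$, with
$L\ge(1+K)L_0(q)$.

{\rm(1)} There is a phase-locked state $\Om t+\vartheta$ whose charge is exactly
$\nu$. Its frequency satisfies $0<\Om\le Ce^{-c/q}$.

{\rm(2)} If $\|v_0\|_\infty\le\eta_0$, the solution with $\theta(0)=\vartheta+v_0$
satisfies
\[
  \|\theta(t)-\Om t-\vartheta\|_\infty\le C\|v_0\|_\infty\qquad\text{for all }t\ge0,
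\]
and its charge is $\nu$ at all times.

{\rm(3)} On $\La_M$, moreover, $\theta(t)-\Om t-\vartheta$ converges exponentially
to a constant.
\end{theorem}

Here $L_0$ does not depend on the number of cores or on $M$, and the constants in
(2) do not depend on $\nu$, $M$ or $q$.

\begin{corollary}\label{cor}
Let $0<q<q_0$.

{\rm(1)} Let $\nu:\Z^2\to\{-1,0,1\}$, and let $\nu_L$ be obtained by moving each
core from $\xi$ to $L\xi$. Then $\nu_L$ is the charge of a stable phase-locked
state for all large $L$ if and only if $\sup_U|\nu(U)|/p(U)<\infty$, where $U$
ranges over non-empty finite sets of cells.

{\rm(2)} There is $L=L(q)$ such that, for every even $n\ge4$, the torus of side
$M=nL$ carries at least $2^{M^2/(2L^2)}$ attracting phase-locked states with
different charges. Each basin contains an $\ell^\infty$ ball of radius $\eta_0$.
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{th:main} and \eqref{eq:necessary}. For (2),
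group the blocks into horizontal pairs. In each pair place either nothing, or two
opposite cores at the lower left corners of the blocks. A pair contributes to
$\nu(U)$ only if its common side lies on the boundary of $U$, so $K=1$. The empty
configuration corresponds to synchrony, to which \S\ref{sec:stab} also applies.
\end{proof}

On $\La$ the same choices give a family of stable states with positive spatial
entropy. The next result shows that their cores are spiral sources.

\begin{theorem}\label{th:dilute}
Fix $q\in(0,q_0)$. There are a norm $\sigma$ on $\R^2$ and a phase-locked state
$\Om_*t+\vartheta_*$ on $\La$, with a single core of charge $1$ at the origin and
$\Om_*>0$, such that the following hold.

{\rm(1)} $\vartheta_*=\arg x+U_*$ with $U_*(x)=-\sigma(x)+o(|x|)$ as
$|x|\to\infty$. As $q\to0$, $\sigma(x)=(1+o(1))(\Om_*/q)^{1/2}|x|$.

{\rm(2)} For the states constructed in Theorem \ref{th:main}, $\Om\to\Om_*$ as
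$L/(1+K)\to\infty$. In the same limit $[D\vartheta]$, centred at any core,
converges pointwise to $[D\vartheta_*]$ or to its mirror image, according to the
sign of the core. The convergence is uniform over all configurations and cores.

{\rm(3)} On $\La_M$, let $L\to\infty$ with $M/L$ and $K$ fixed. There are
functions $u$ such that $[D\vartheta]-Du\to0$ uniformly at distances of order $L$
from the cores, and
\[
  u(x)=\max_\xi\big(u(\xi)-\sigma(x-\xi)\big)+o(L)\qquad\text{uniformly in }x.
\]
Here $\xi$ runs over the cores of the periodic extension, and $u(\xi)$ is the
value at a corner of $\xi$.
\end{theorem}

By (3), the spiral domains are separated in the limit by arcs on which
$\sigma(x-\xi)-\sigma(x-\xi')$ is constant. These are the hyperbolic shock lines
of \cite{BHO}, in the norm $\sigma$. The single spiral $\vartheta_*$ is not our
subject, and we construct it only to identify the limit.

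\subsubsection{Strategy of the proof}
\begin{itemize}
\item We construct one core for $q=0$ and show that it is strongly stable.
\item We glue truncated copies of it into a predictor $A$. The balance condition
supplies a uniformly small far field with the correct circulation.
\item We look for a corrector $u$ with $\sum_yH(A+Du)=\Om$. In \cite{HO} the
corrector comes from the inverse function theorem. Here the residual need not be
square summable and $u$ may be unbounded. We prove instead that
$\|Du\|_\infty\le Cq$, using strong stability and the positivity of $g$, and
apply the Brouwer degree.
\item We show that the linearised flow preserves positivity up to an
exponentially small error. This gives nonlinear stability.
\end{itemize}

\begin{remark}
The term $qg$ is not treated as a perturbation of the case $q=0$. A half-infinite
row of equal cores satisfies \eqref{eq:balance} with $K=1$. The sum of the
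linear fields $\nabla\arg(x-\xi)$ over such a row diverges, and its regularisation
grows logarithmically, so the predictor of \cite{HO} is not available.
\end{remark}

\begin{remark}
The usual stability criterion \cite{Erm} requires $H'\ge0$ on all bonds. For the
Sakaguchi coupling it fails at every core, since some side of the core has
$|[D\vartheta]|\ge\frac\pi2$. This is the difficulty addressed in
\S\ref{sec:stab}.
\end{remark}

\subsubsection{Possible extensions}
Our results are restricted to small $q$, and we do not estimate $L_0(q)$. On the
infinite lattice we prove Lyapunov stability, but not convergence. We also do not
show that random initial data are attracted to frozen states. Finally, the cores
are held in place by the lattice, so the argument does not decide the
corresponding question for continuous media.

\section{Ancillary results}

\subsection{Two discrete inequalities}
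For an integer $r\ge1$, let $\langle w\rangle_{z,r}$ be the mean of $w$ over the
ring $T=S_{2r}(z)\setminus S_r(z)$. We use the standard bounds
\begin{align}
  \sum_{x\in T}|w_x-\langle w\rangle_{z,r}|^2&\le Cr^2\|Dw\|_T^2,\label{eq:poinc}\\
  |w_z-\langle w\rangle_{z,r}|^2&\le C\log(2r)\,\|Dw\|^2_{S_{2r}(z)}.\label{eq:sob}
\end{align}
The first is Poincar\'e's inequality. The second follows by comparing the means
over successive dyadic rings and applying the Cauchy--Schwarz inequality.

\subsection{A single core}
Let $\ah_b$ be the increment of $\arg x$ along $b$. Then $\curl\ah=2\pi\delta_0$
and $|\ah_{xy}|\le C/|x|$. The next lemma uses the sector construction of
\cite{PE,Br1}, to which we add an energy bound.

\begin{lemma}\label{le:core}
There is a 1-form $\alpha=\ah+Dv$ with $Dv\in\ell^2$ and $\dv f(\alpha)=0$. It
changes sign under reflection in the $x_1$-axis. It satisfies
$|\alpha|=\frac\pi2$ on the sides of the cell $0$, and $|\alpha|\le a_*<\frac\pi2$
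on all other bonds.
\end{lemma}

\begin{proof}
Extend $f$ from $[-\frac\pi2,\frac\pi2]$ to a continuous function $\tilde f$ with
slope $1$ outside this interval, and let $F$ be a primitive of $\tilde f$. Let
$\Sigma:=\{x\in\La:x_1>|x_2|\}$. All neighbours of points of $\Sigma$ lie in
$\{x_1\ge|x_2|\}$. On bonds meeting $\Sigma$ we have $\sup|\ah|<\frac\pi2$, so
there
\[
  F(\ah+t)-F(\ah)-f(\ah)t\ge ct^2\qquad\text{for all }t\in\R.
\]
Since $\arg$ is harmonic and $f$ is odd, $\dv f(\ah)=O(|x|^{-3})$. If $v$ is
finitely supported in $\Sigma$, summation along a path to the diagonal gives
$|v_x|\le C|x|^{1/2}\|Dv\|$. Therefore
\[
  I(v):=\sum_b\big[F(\ah+Dv)-F(\ah)\big]\ge c\|Dv\|^2-C\|Dv\|.
\]
Let $v^n$ minimise the strictly convex functional $I$ among functions supported in
$\Sigma\cap\{|x|<n\}$. Then $\|Dv^n\|\le C$, and $v^n$ is odd in $x_2$ by
uniqueness. As $\tilde f$ is strictly increasing, the maximum principle gives
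$|\arg x+v^n|\le\frac\pi4$ on the sector.

Let $v$ be a pointwise limit of a subsequence, and $\vartheta:=\arg x+v$. Then
$Dv\in\ell^2$, $|\vartheta|\le\frac\pi4$, and $\dv f(D\vartheta)=0$ in $\Sigma$.
Since $\vartheta=\pm\frac\pi4$ on the two diagonals, the strong maximum principle
gives $|\vartheta|<\frac\pi4$ in $\Sigma$. Hence $|D\vartheta|<\frac\pi2$ on every
bond meeting $\Sigma$.

Extend $v$ to be invariant under rotation by $\frac\pi2$. Then $\alpha$ changes
sign under reflection in the axes and diagonals, so $\dv f(\alpha)=0$ on the
diagonals as well. The only bonds which meet no rotated copy of $\Sigma$ are the
sides of the cell $0$. Finally, $\alpha\to0$ at infinity, which gives
$a_*<\frac\pi2$.
\end{proof}

In particular $\|\alpha\|^2_{S_r(z)}\le C\log(2r)$ for all $z$ and $r\ge1$. We
write $\eps_L$ for the supremum of $|\alpha|$ over bonds at distance at least
$L/10$ from the origin, so that $\eps_L\to0$ as $L\to\infty$.

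\subsection{Choice of constants}
Set $a_1:=\frac12(a_*+\frac\pi2)$ and
\[
  \mu:=\tfrac12\min_{[-a_1,a_1]}f',\qquad
  \mb:=1+4\|f'\|_\infty+4\|g'\|_\infty,\qquad\tau:=\mu/\mb.
\]
Let $\eps_0\in(0,\mu\tau^2/12]$ be a small constant depending only on $\mu$ and
$\mb$; it is fixed in Lemma \ref{le:semigroup}. By (H) we can choose
$\delta\in(0,\frac14)$ and $q_0<1$ so that, for $q<q_0$:
\begin{itemize}
\item $a_*+2\delta\le a_1$, and $f',H'\ge\mu$ on $[-a_1,a_1]$;
\item $f',H'\ge-\eps_0$ and $ct^2\le g(t)\le Ct^2$ for $|t|\le\frac\pi2+2\delta$;
\item $g''\ge\frac12$ on $[-\delta,\delta]$.
\end{itemize}
We decrease $q_0$ below without comment. Since $|f''(t)|\le C|t|$,
\begin{equation}\label{eq:convex}
  H\text{ is convex on }[-cq,cq].
\end{equation}

Fix a configuration whose cores are at least $10$ apart. A 1-form is
\emph{admissible} if it is bounded by $a_*+2\delta$ on regular bonds and by
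$\frac\pi2+2\delta$ on core bonds. An operator
\[
  \cL v(x)=\sum_{y\sim x}\gamma_{xy}(v_y-v_x)
\]
is \emph{admissible} if $\gamma\ge\mu$ on regular bonds, $\gamma\ge-\eps_0$ on
core bonds, and $1+\sum_y|\gamma_{xy}|\le\mb$. We do not require $\gamma$ to be
symmetric. If $\phi$ and $\phi+Dv$ are admissible, then
\begin{equation}\label{eq:secant}
  \sum_y\big[H(\phi+Dv)-H(\phi)\big]_{xy}=\cL v(x),\qquad
  \gamma:=\int_0^1H'(\phi+tDv)\,dt,
\end{equation}
and this operator $\cL$ is admissible.

\subsection{Strong stability and the maximum principle}
Each core bond $(x,y)$ has a \emph{detour} $x,x',y',y$ around the other cell which
contains it. The three bonds of the detour are regular, $x'$ and $y'$ are not core
vertices, and different core bonds have detours with no common bond.

\begin{lemma}\label{le:coercive}
If $a_b\ge\mu$ on regular bonds and $a_b\ge-2\eps_0$ on core bonds, then
$\sum_ba_b(Dw_b)^2\ge\lambda\|Dw\|^2$, where $\lambda:=\mu/8$.
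\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the sums of $(Dw)^2$ over core bonds and regular bonds. The
detours give $X\le3Y$. Hence the form is at least
$(\mu-6\eps_0)Y\ge\frac\mu2Y\ge\frac\mu8(X+Y)$.
\end{proof}

\begin{lemma}\label{le:max}
Let $\cL$ be admissible, and let $w,m\ge0$ be functions with $w-\cL w\ge m$. Then
\[
  \mb\,w_x\ge m_x+\frac\mu2\sum_{y:\,(x,y)\ \mathrm{regular}}w_y
  \qquad\text{for all }x.
\]
\end{lemma}

\begin{proof}
The hypothesis gives $\mb w_x\ge m_x+\sum_y\gamma_{xy}w_y$. This proves the claim
away from core vertices, and shows that $w_{x'}\ge\tau w_{y'}\ge\tau^2w_y$ along
the detour of a core bond $(x,y)$. So
$\gamma_{xy}w_y\ge-\eps_0\tau^{-2}w_{x'}\ge-\frac\mu2w_{x'}$. The two core bonds at
$x$ have different points $x'$, and the claim follows.
\end{proof}

\subsection{A lower bound for the frequency}

\begin{lemma}\label{le:lower}
There is $\Om_-(q)>0$ with the following property. Suppose that $\phi$ is
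admissible, $|\phi_b|\ge1$ for some $b$, and $\sum_yH(\phi_{xy})=\Om$ for all $x$,
on $\La$ or on a torus which is large enough in terms of $q$. Then
$\Om\ge\Om_-(q)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a logarithmic cut-off of radius $\rho$, equal to $1$ at the ends of
$b$, with $\|D\chi\|^2\le C/\log\rho$. Test the equation with $\chi^2$ and use
$f(\phi)^2\le Cg(\phi)$:
\[
  \Om\|\chi\|^2=\sum_b\Big[qg(\phi)\ov{\chi^2}-f(\phi)\,\ov\chi\,D\chi\Big]
  \ge\frac q2\sum_bg(\phi)\ov{\chi^2}-\frac Cq\|D\chi\|^2
  \ge cq-\frac C{q\log\rho}.
\]
Now take $\log\rho$ to be a large multiple of $q^{-2}$.
\end{proof}

\section{Proof of existence}\label{sec:exist}

\subsection{Construction of the predictor}
Let $\chi^L$ be a cut-off function on bonds. It equals $1$ within $\ell^\infty$
distance $L/8$ of the origin, vanishes beyond $L/4$, and has Lipschitz constant
$C/L$. An \emph{$(L,\eps)$-predictor} is a 1-form
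\begin{equation}\label{eq:pred}
  A=\sum_\xi\nu(\xi)\,(\chi^L\alpha)(\cdot-\xi)+B,\qquad\|B\|_\infty\le\eps,
\end{equation}
where the cores of $\nu$ are at mutual $\ell^\infty$ distance at least $L$.

\begin{lemma}\label{le:pred}
If $\nu$ is $(L,K)$-balanced and $L\ge100$, there is an $(L,\eps)$-predictor with
$\eps\le C\big((1+K)/L+\eps_L\big)$ such that $\curl A=2\pi\nu$ and
$A=D\vartheta^0$ modulo $2\pi$ for some phase field $\vartheta^0$.
\end{lemma}

\begin{proof}
Regard the value of a 1-form on a bond as a flux between the two adjacent cells.
The curl is then the outflow from a cell.

We use the following form of the max-flow min-cut theorem \cite{Gale}. On a finite
graph, a function with sum zero is the outflow of a flow bounded by $K$ if and only
if its sum over each vertex set is at most $K$ times the number of edges leaving
that set. Apply this to the graph of blocks. On $\La$, first collapse the exterior
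of a large square to one vertex, and then pass to a limit. By \eqref{eq:balance} we
obtain a flow between blocks, bounded by $K$, whose outflow from each block $U$ is
$\nu(U)$.

Multiply this flow by $2\pi$, spread it evenly along each block side, and
interpolate linearly between opposite sides. This gives a 1-form $B^0$ with
$\|B^0\|_\infty\le2\pi K/L$ and $\curl B^0=2\pi\nu(U)/L^2$ on each block $U$.

For a core $\xi$ in the block $U$, set
\[
  m^\xi:=2\pi\delta_\xi-\curl(\chi^L\alpha)(\cdot-\xi)-2\pi L^{-2}\mathbf 1_U.
\]
This function has sum zero, is supported in a square of side $2L$, and is bounded
by $C(\eps_L/L+L^{-2})$. Transport it along each row to its row average, and then
along the columns. This gives $B^\xi$, supported in the same square, with
$\curl B^\xi=m^\xi$ and $\|B^\xi\|_\infty\le C(\eps_L+1/L)$. The squares have
bounded overlap, so $B:=B^0+\sum_\xi\nu(\xi)B^\xi$ satisfies the stated bound, and
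$\curl A=2\pi\nu$.

On $\La$ this implies that $\vartheta^0$ exists. On $\La_M$ we add to $B$ a
constant 1-form of size at most $\pi/M$, so that the two periods of $A$ lie in
$2\pi\Z$.
\end{proof}

\subsection{Analysis of the corrector}

\begin{proposition}\label{pr:corr}
There is $c_1>0$ such that the following holds for $q<q_0$ and
$R:=\lfloor e^{c_1/q}\rfloor$. Let $A$ be an $(L,\eps)$-predictor on $\La_M$, with
$M\ge L\ge100R$ and $\eps+\eps_L\le R^{-3}$. Then there are $u$ and
$\Om\in[0,CR^{-2}]$ such that
\begin{equation}\label{eq:locked}
  \sum_{y\sim x}H(A_{xy}+Du_{xy})=\Om\qquad\text{for all }x,
\end{equation}
and, for every bond $b$ at a point $z$,
\begin{equation}\label{eq:grad}
  |Du_b|\le Cq<\delta,\qquad |Du_b|\le Ce^{-c/q}+Cq\|A\|^2_{S_R(z)}.
\end{equation}
\end{proposition}

\begin{proof}
Near each core $A$ differs from $\pm\alpha$ by at most $\eps$, and elsewhere
$|A|\le\eps+\eps_L$. So Lemma \ref{le:core} gives, for small $q$,
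\begin{equation}\label{eq:Abounds}
  |\dv f(A)|\le R^{-2},\qquad
  m_z(r):=\|A\|^2_{S_r(z)}\le C\log(2r)\quad\text{for }1\le r\le R.
\end{equation}
For $s\in[0,1]$ consider the problem
\begin{equation}\label{eq:homotopy}
  \sum_{y\sim x}\big[H(sA+Du)-f(sA)\big]_{xy}+s\dv f(A)(x)=\Om,
  \qquad\|Du\|_\infty\le\delta.
\end{equation}
For $s=1$ this is \eqref{eq:locked}. We show that every solution satisfies the
stated bounds, uniformly in $s$.

Put $a:=\int_0^1f'(sA+tDu)\,dt$, $h:=g(sA+Du)$ and $e_x:=\Om-s\dv f(A)(x)$. Both
$a$ and $h$ are symmetric on bonds. All the arguments of $f'$ and $g$ are
admissible, so $a\ge\mu$ on regular bonds, $a\ge-\eps_0$ on core bonds, and
\begin{equation}\label{eq:h}
  c(Du)^2-CA^2\le h\le C\big((Du)^2+A^2\big),\qquad h\ge0.
\end{equation}
Testing \eqref{eq:homotopy} with a function $\zeta$ gives
\begin{equation}\label{eq:weak}
  \sum_ba\,Du\,D\zeta+\sum_xe_x\zeta_x=q\sum_bh\,\ov\zeta.
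\end{equation}
The choice $\zeta=1$ shows that $\Om\ge0$.

\smallskip
{\it Step 1: the frequency.} We use a discrete Hopf--Cole substitution (compare
\cite{SSK}). Let $w:=e^{\beta u}$ with $0<\beta\le1$, and take $\zeta=w^2$. With
$t=\beta Du$,
\[
  Du\,D(w^2)=\frac2\beta\Big(\frac t2\coth\frac t2\Big)(Dw)^2,\qquad
  (Du)^2\,\ov{w^2}\le C\beta^{-2}(Dw)^2,
\]
and $1\le\frac t2\coth\frac t2\le2$. Lemma \ref{le:coercive}, \eqref{eq:h} and
\eqref{eq:weak} give
\[
  \frac{2\lambda}\beta\|Dw\|^2+(\Om-R^{-2})\|w\|^2
  \le\frac{C_1q}{\beta^2}\|Dw\|^2+Cq\sum_bA^2\,\ov{w^2}.
\]
Choose $\beta:=C_1q/\lambda$. Cover the bonds by squares $S_R(z)$ whose triples
have bounded overlap. On each square, bound the sum of $A^2$ by
\eqref{eq:Abounds} and the maximum of $w^2$ by \eqref{eq:sob}. We obtain
\[
  \frac cq\|Dw\|^2+(\Om-R^{-2})\|w\|^2
  \le Cq\log R\,\big(\log R\,\|Dw\|^2+R^{-2}\|w\|^2\big).
\]
Since $q\log R\le c_1$, we can fix $c_1$ so small that the gradient term is
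absorbed. Then $\Om\le CR^{-2}$, and so $|e_x|\le CR^{-2}$.

\smallskip
{\it Step 2: a coarse bound.} Fix $z$, and write $E(r):=\|Du\|^2_{S_r(z)}$ and
$m:=m_z$. Let $\chi$ be a logarithmic cut-off, equal to $1$ on $S_{\sqrt R}(z)$ and
supported in $S_{R-1}(z)$, with $\|D\chi\|^2\le C/\log R$. Take $\zeta=\chi^2$ in
\eqref{eq:weak} and use the lower bound in \eqref{eq:h}:
\[
  cq\sum_b(Du)^2\,\ov{\chi^2}\le C\sum_b|Du|\,|D\chi|\,\ov\chi+Cq\,m(R)+C.
\]
Young's inequality gives
\begin{equation}\label{eq:coarse}
  E(\sqrt R)\le C\Big(\frac1{q^2\log R}+\log R+\frac1q\Big)\le\frac Cq.
\end{equation}

\smallskip
{\it Step 3: hole filling.} We apply the device of Widman \cite{Widman}. Let
$2r\le\sqrt R$. Let $\chi$ equal $1$ on $S_r(z)$ and vanish outside
$S_{2r-1}(z)$, with $|D\chi|\le1/r$. Set
\[
  \zeta:=\chi\,(u-\langle u\rangle_{z,r}),\qquad
  \zeta':=(1-\chi)(u-\langle u\rangle_{z,r}),
\]
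so that $Du=D\zeta+D\zeta'$. The product $D\zeta\,D\zeta'$ is supported on bonds of
$S_{2r}(z)$ which do not lie in $S_r(z)$. Hence \eqref{eq:poinc} gives
$\sum_b|D\zeta\,D\zeta'|\le C(E(2r)-E(r))$. By Lemma \ref{le:coercive} and
\eqref{eq:weak},
\begin{align*}
  \lambda\|D\zeta\|^2&\le\sum_ba\,Du\,D\zeta-\sum_ba\,D\zeta'D\zeta\\
  &\le C\|\zeta\|_\infty\big(qE(2r)+q\,m(2r)+r^2R^{-2}\big)+C\big(E(2r)-E(r)\big).
\end{align*}
Applying \eqref{eq:sob} with radius $4r$ gives
$\|\zeta\|_\infty^2\le C\log(2r)\|D\zeta\|^2$. Also $E(r)\le\|D\zeta\|^2$.
Therefore
\[
  E(r)\le C_2\big(E(2r)-E(r)\big)
  +C\log(2r)\big(q^2E(2r)^2+q^2m(2r)^2+R^{-2}\big).
\]
By \eqref{eq:coarse}, $C\log(2r)\,q^2E(2r)^2\le\frac12E(2r)$ as long as
$2r\le e^{c_2/q}$, where $c_2\le c_1/4$ is a small constant. For such $r$,
\[
  E(r)\le\kappa E(2r)+C\log(2r)\big(q^2m(2r)^2+R^{-2}\big),\qquad
  \kappa:=\frac{C_2+1/2}{C_2+1}<1.
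\]
Iterate this over $r=1,2,\dots,2^{J-1}$, where $J$ is the largest integer with
$2^J\le e^{c_2/q}$:
\[
  E(1)\le\frac{C\kappa^J}q+CR^{-2}+Cq^2\sum_{k=1}^Jk\,\kappa^k\,m(2^k)^2.
\]
The first two terms are at most $Ce^{-c/q}$. The bounds $m(2^k)\le Ck$ and
$m(2^k)\le m(R)$ now give the two estimates in \eqref{eq:grad}.

\smallskip
{\it Step 4: degree.} Subtract from the left side of \eqref{eq:homotopy} its mean.
This defines a homotopy of maps on the finite-dimensional space of functions with
mean zero. By \eqref{eq:grad} it has no zero on the boundary of the bounded open
set $\{\|Du\|_\infty<\delta\}$.

Let $s=0$. Evaluating the equation at a maximum of $u$ gives $\Om\le0$, and then
\eqref{eq:weak} with $\zeta=1$ gives $h=0$. So $u=0$ is the only zero. The
derivative there is $f'(0)$ times the lattice Laplacian, which is invertible. The
degree is therefore $\pm1$, and there is a zero for $s=1$.
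\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:main} (1)}\label{sec:concl}
Choose $L_0(q)\ge100R$ so large that the predictor of Lemma \ref{le:pred}
satisfies $\eps+\eps_L\le R^{-3}$ whenever $L\ge(1+K)L_0$. On $\La_M$ we apply
Proposition \ref{pr:corr} directly.

On $\La$ we identify a large centred square with $\La_M$. We keep those cores which
are at distance at least $L$ from its boundary, restrict $B$ to the square, and set
$B=0$ on the bonds joining opposite sides. The result is an $(L,\eps)$-predictor on
$\La_M$, and Proposition \ref{pr:corr} makes no assumption on its curl. Normalise
the solutions to vanish at one point and let $M\to\infty$ along a subsequence. The
limit satisfies \eqref{eq:locked} and \eqref{eq:grad} on $\La$.

In both cases set $\vartheta:=\vartheta^0+u$. The 1-form $A+Du$ is admissible, so
it equals $[D\vartheta]$, and the charge of $\vartheta$ is $\nu$. On core bonds
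$|A+Du|\ge1$. Hence $\Om>0$, by summation of \eqref{eq:locked} on $\La_M$ and by
Lemma \ref{le:lower} on $\La$. \qed

\section{Proof of stability}\label{sec:stab}

In this section $\cL$ is any admissible operator. Operators are matrices with
uniformly summable rows, and carry the norm induced by $\ell^\infty$. We set
\[
  \Gamma(v)_x:=\sum_{y\sim x}(Dv_{xy})^2,\qquad
  \Gamma_\gamma(v)_x:=\sum_{y\sim x}\gamma_{xy}(Dv_{xy})^2.
\]

\subsection{The resolvent}
Replacing $\gamma$ by its positive part gives a Markov generator within distance
$4\eps_0$ of $\cL$. Hence the spectrum of $\cL$ lies in
$\{\operatorname{Re}z\le4\eps_0\}$, and $\sR:=(I-\cL)^{-1}$ exists.

\begin{lemma}\label{le:res}
The matrix $\sR$ is stochastic. There is $\rho>0$, depending only on $\mu$ and
$\mb$, such that $\sR_{xy}\ge\rho$ whenever $|x-y|\le1$. For bounded $v$,
\begin{equation}\label{eq:carre}
  \sR\,\Gamma_\gamma(v)\ge c\,\sR\,\Gamma(v)\qquad\text{pointwise.}
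\end{equation}
\end{lemma}

\begin{proof}
Clearly $\sR1=1$. Let $h\ge0$ be bounded, and suppose that $\inf\sR h=-m<0$. Lemma
\ref{le:max}, applied to $\sR h+m$, gives $\sR h+m\ge m/\mb$, a contradiction. So
$\sR\ge0$.

Next apply Lemma \ref{le:max} to a column of $\sR$. Its diagonal entry is at least
$1/\mb$, and its entries at the two ends of a regular bond have ratio at least
$\tau/2$. Any two neighbours are joined by at most three regular bonds, so we may
take $\rho=(\tau/2)^3/\mb$.

Finally let $p$ be a row of $\sR$, so that $p\ge0$ and $p-p\cL\ge0$. If $x$ is not
a core vertex, this gives $\mb p_x\ge\mu\sum_{y\sim x}p_y$. Along the detour of a
core bond $(x,y)$ we therefore have $p_{x'}\ge\tau p_x$ and
$p_{y'}\ge\tau^2p_x$, whence
\[
  p_x(Dv_{xy})^2\le3\tau^{-2}
  \big(p_x(Dv_{xx'})^2+p_{x'}(Dv_{x'y'})^2+p_{y'}(Dv_{y'y})^2\big).
\]
Let $X$ and $Y$ be the sums of $p_x(Dv_{xy})^2$ over oriented core bonds and
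oriented regular bonds. Then $X\le3\tau^{-2}Y$, and
$\sum_xp_x\Gamma_\gamma(v)_x\ge\mu Y-\eps_0X\ge\frac\mu2Y\ge c(X+Y)$.
\end{proof}

\subsection{The linearised flow}
The semigroup $e^{t\cL}$ need not be positive. We write it as a power series in a
stochastic matrix, and estimate the coefficients as in the maximum-norm theory of
difference schemes \cite{Thomee}. Set
\[
  \delta_0:=\eps_0/\rho,\qquad
  \sQ:=I+\mb^{-1}\big(\cL+\delta_0(\sR-I)\big).
\]
By Lemma \ref{le:res}, $\sQ$ is an irreducible stochastic matrix if
$\delta_0\le1$.

\begin{lemma}\label{le:semigroup}
If $\eps_0$ is small enough in terms of $\mu$ and $\mb$, then
$e^{t\cL}=\sum_{n\ge0}a_n(t)\sQ^n$ with real coefficients satisfying
\[
  \sum_na_n(t)=1,\qquad\sum_n\max\{-a_n(t),0\}\le Ce^{-ct}.
\]
In particular $e^{t\cL}=\sP_t+\sE_t$, where $\sP_t\ge0$, $\|\sP_t\|\le C$ and
$\|\sE_t\|\le Ce^{-ct}$.
\end{lemma}

\begin{proof}
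We have $\sQ=1+\psi(\cL)/\mb$ with $\psi(z):=z+\delta_0z/(1-z)$. On the half-plane
$\operatorname{Re}z<\frac12$ we have $|\psi(z)-z|\le\delta_0$ and
$|\psi'(z)-1|\le4\delta_0$. For small $\delta_0$, the contraction principle shows
that $\psi$ is injective there and that its image contains
$\{\operatorname{Re}w<\frac13\}$. So
\[
  \Theta(\zeta):=\psi^{-1}\big(\mb(\zeta-1)\big)
\]
is holomorphic for $\operatorname{Re}\zeta<1+1/(3\mb)$. It is real on the real axis,
$\Theta(1)=0$, and $|\Theta(\zeta)-\mb(\zeta-1)|\le\delta_0$. The holomorphic
functional calculus gives $\cL=\Theta(\sQ)$. The expansion therefore holds with
$\sum_na_n(t)\zeta^n:=e^{t\Theta(\zeta)}$, and $\sum_na_n(t)=1$.

Let $r_\pm:=1\pm1/(4\mb)$. By Cauchy's estimates, the first three derivatives of
$\Theta(\zeta)-\mb(\zeta-1)$ are $O(\delta_0)$ on $|\zeta|\le r_+$. Also
$\operatorname{Re}\Theta(re^{is})$ is even in $s$. We can therefore fix $\eps_0$
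so that, for $r\in[r_-,r_+]$ and $|s|\le\pi$,
\[
  \operatorname{Re}\Theta(re^{is})\le\Theta(r)-cs^2,\qquad
  X'(r)\ge c,\quad\text{where }X(r):=r\Theta'(r).
\]
For these $r$,
\begin{equation}\label{eq:cauchy}
  a_n(t)=\frac{e^{t\Theta(r)}}{2\pi r^n}\int_{-\pi}^\pi
  \exp\big(t\Theta(re^{is})-t\Theta(r)-ins\big)\,ds,
  \qquad|a_n(t)|\le r^{-n}e^{t\Theta(r)}.
\end{equation}

Suppose that $n/t=X(r)$ for some $r\in[r_-,r_+]$. The exponent in
\eqref{eq:cauchy} is then $t\big(-\frac12rX'(r)s^2+O(|s|^3)\big)$, and its real part
is at most $-cts^2$. Substituting $s=s'/\sqrt t$, we see that $\sqrt t$ times the
integral converges to $(2\pi/(rX'(r)))^{1/2}$, uniformly in $r$. Hence $a_n(t)>0$
for these $n$ once $t\ge t_0$.

For $n>tX(r_+)$ and $n<tX(r_-)$ use the bound in \eqref{eq:cauchy} with $r=r_+$ and
$r=r_-$ respectively. The two sums are at most
$C\exp\big(t[\Theta(r_\pm)-X(r_\pm)\log r_\pm]\big)$. The brackets are at most $-c$,
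because $\Theta$ is a uniformly convex function of $\log r$ which vanishes at
$r=1$. For $t\le t_0$, the bound with $r=r_+$ gives $\sum_n|a_n(t)|\le C$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:main} (2) and (3)}
Write $\theta(t)=\Om t+\vartheta+v(t)$, and let $\cL$ have coefficients
$\gamma=H'([D\vartheta])$. Then $\cL$ is admissible, and
\[
  \dot v=\cL v+N,\qquad|N|\le C\,\Gamma(v).
\]
The vector field is globally Lipschitz on $\ell^\infty$, so $v$ exists for all
time.

{\it Proof of (2).} Let $\eta:=\sup_{t\le T}\|v(t)\|_\infty$. Since
$2v\cL v=\cL(v^2)-\Gamma_\gamma(v)$, the function $w:=\sR(v^2)$ satisfies
\[
  \dot w=\cL w-G,\qquad G:=\sR\big(\Gamma_\gamma(v)-2vN\big).
\]
If $\eta$ is below a constant $\eta_1$, then \eqref{eq:carre} and
$\sR\ge\rho I$ give
\[
  c\,\Gamma(v)\le G\le C\eta^2.
\]
Duhamel's formula for $w$ and Lemma \ref{le:semigroup} give, pointwise and for
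$t\le T$,
\[
  \int_0^t\sP_{t-s}G(s)\,ds
  =e^{t\cL}w(0)-w(t)-\int_0^t\sE_{t-s}G(s)\,ds\le C\eta^2.
\]
Since $|N|\le CG$ and $\sP_t\ge0$, Duhamel's formula for $v$ now gives
\[
  |v(t)|\le C\|v_0\|_\infty+C\int_0^t\sP_{t-s}G(s)\,ds
  +\int_0^t\|\sE_{t-s}\|\,\|N(s)\|_\infty\,ds\le C\|v_0\|_\infty+C\eta^2.
\]
Thus $\eta\le C_3\|v_0\|_\infty+C\eta^2$ whenever $\eta\le\eta_1$. As $\eta$ is
continuous in $T$, it follows that $\eta\le2C_3\|v_0\|_\infty$ for all $T$ if
$\eta_0$ is small. We also take $\eta_0$ so small that $[D\vartheta]+Dv$ stays in
$(-\pi,\pi)$. The charge is then constant in time.

{\it Proof of (3).} On $\La_M$ let $p>0$ be the stationary distribution of $\sQ$.
By Lemma \ref{le:semigroup}, $pe^{t\cL}=p$, so $p\cL=0$ and $p\sR=p$. Put
$\tilde v:=v-p(v)$. By \eqref{eq:carre}, after decreasing $\eta_0$ by a constant
factor,
\[
  \frac d{dt}\,p(\tilde v^2)=-p\big(\Gamma_\gamma(v)-2\tilde vN\big)
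  \le-c\,p\big(\Gamma(v)\big).
\]
The torus is finite and connected, so $p(\Gamma(v))$ is at least a positive multiple
of $p(\tilde v^2)$. Hence $\tilde v$ decays exponentially, and so does
$\frac d{dt}p(v)=p(N)$. \qed

\section{Proof for dilute configurations}\label{sec:dilute}

In this section $q$ is fixed.

\subsection{The limiting spiral}
Apply Proposition \ref{pr:corr} to $A=\chi^L\alpha$ on the torus of side $L$, and let
$L\to\infty$. By Lemma \ref{le:lower}, $\Om\ge\Om_-(q)$ for large $L$. If $u$ has a
maximum at a point $x$ which is not a core vertex, monotonicity of $H$ gives
\[
  \Om\le\sum_yH(A_{xy})\le C\max_y|\alpha_{xy}|.
\]
So the maximum lies in a bounded set independent of $L$. Along a subsequence we
obtain $\Om_*>0$ and a function $u_*$ on $\La$ with
\begin{equation}\label{eq:spiral}
  \sum_yH(\alpha+Du_*)_{xy}=\Om_*,\qquad\max u_*=0,\qquad
  \|Du_*\|_\infty\le Cq,\qquad\limsup_{|x|\to\infty}|Du_*|\le Ce^{-c/q}.
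\end{equation}
The last bound comes from \eqref{eq:grad}. It allows us to use \eqref{eq:convex}
far from the origin.

Let $\cK:=\{k\in[-\delta,\delta]^2:\omega(k)\le\Om_*\}$ and
$\sigma(x):=\max_{k\in\cK}k\cdot x$. Since $\Om_*\le Ce^{-c/q}$, the set $\cK$ lies
in the open square, and is symmetric and strictly convex. So $\sigma$ is a norm, it
is $C^1$ away from $0$, and $\nabla\sigma\in\cK$. As $g''(0)=1$, we have
$\sigma(x)=(1+o(1))(\Om_*/q)^{1/2}|x|$ as $q\to0$.

\subsection{Macroscopic limits}
The following lemma uses the viscosity argument for monotone schemes \cite{BS}.

\begin{lemma}\label{le:macro}
Let $(A_j,u_j,\Om_j)$ solve \eqref{eq:locked} on $\La$, with
$\|Du_j\|_\infty\le\delta$ and $\Om_j\to\Om\le\Om_*$. Suppose that $\ell_j\to\infty$
and $\ell_j^{-1}u_j(\ell_j\,\cdot)\to U$ locally uniformly. Suppose also that
$A_j(\ell_j\,\cdot)\to0$ locally uniformly outside a locally finite set
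$Z\subset\R^2$. Then:

{\rm(a)} $|U(x)-U(x')|\le\sigma(x-x')$ for all $x,x'$;

{\rm(b)} if $\Om=\Om_*$ and $U$ is bounded above, then
$U(x)=\max_{\xi\in Z}\big(U(\xi)-\sigma(x-\xi)\big)$.
\end{lemma}

\begin{proof}
Let $W\in C^1$, and suppose that $U-W$ has a local maximum at $x\notin Z$. We may
assume that it is strict. Note that $\nabla W(x)\in[-\delta,\delta]^2$. With
$W_j:=\ell_jW(\cdot/\ell_j)$, the function $u_j-W_j$ has local maxima at lattice
points $x_j$ with $x_j/\ell_j\to x$. There $Du_j\le DW_j$, so
\[
  \Om_j\le\sum_yH(A_j+DW_j)_{x_jy}\longrightarrow\omega(\nabla W(x)).
\]
Thus $\omega(\nabla W(x))\ge\Om$. In the same way $\omega(\nabla W(x))\le\Om$ at a
local minimum.

The Lipschitz function $U$ can be touched from below by a $C^1$ function at every
point of differentiability. So $\nabla U\in\cK$ almost everywhere, which proves (a).

For (b), fix $x$, $t\in(\frac12,1)$ and $\eta\in(0,1)$. Set
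$W:=t(\sigma(\cdot-x)^2+\eta^2)^{1/2}$. Then $\nabla W\in t\cK$, so
$\omega(\nabla W)\le t\Om_*<\Om_*$ by convexity. The function $U-W$ attains its
maximum, and by the first paragraph it does so at some $\xi\in Z$. Hence
\[
  U(x)-t\eta\le U(\xi)-t\sigma(x-\xi).
\]
These points $\xi$ stay in a bounded set as $\eta\to0$ and $t\to1$, which gives one
inequality in (b). The other follows from (a).
\end{proof}

Apply the lemma to the rescalings of $u_*$, with $Z=\{0\}$. Every limit is
$-\sigma$, so
\begin{equation}\label{eq:shape}
  u_*(x)=-\sigma(x)+o(|x|).
\end{equation}

\subsection{Rigidity of the core}

\begin{lemma}\label{le:liouville}
Suppose that $\sum_yH(\alpha+Du)_{xy}=\Om$ on $\La$, with $\|Du\|_\infty\le\delta$
and $\Om\le\Om_*$. Then $\Om=\Om_*$ and $u-u_*$ is constant.
\end{lemma}

\begin{proof}
Put $\phi:=\alpha+Du_*$. Since $H(0)=0$, \eqref{eq:convex} gives
$H'(\phi)\phi\ge H(\phi)$ far from the origin. As $\alpha\to0$ at infinity, there is
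a finite set $F$ outside which $\sum_yH'(\phi)Du_*\ge\Om_*/2$. Enlarging $F$ and
using convexity again, we have
\begin{equation}\label{eq:strict}
  \sum_yH\big(\alpha+(1+t)Du_*\big)_{xy}\ge\Om_*+t\,\Om_*/2
  \qquad\text{for }x\notin F,\ 0<t\le1.
\end{equation}

By Lemma \ref{le:macro}(a), $u\ge-\sigma-o(|x|)$. Together with \eqref{eq:shape},
this shows that $u-(1+t)u_*$ tends to $+\infty$, and so has a minimum. At a minimum
outside $F$, monotonicity of $H$ and \eqref{eq:strict} would give $\Om>\Om_*$. So
the minimum lies in $F$. Letting $t\to0$, we find that $u-u_*$ attains its infimum.

Let $w:=u-u_*-\min(u-u_*)$. By \eqref{eq:secant}, $\cL w=\Om-\Om_*\le0$ for an
admissible operator $\cL$. Lemma \ref{le:max} shows that the zero of $w$ propagates
along regular bonds. These connect $\La$, so $w=0$.
\end{proof}

\begin{lemma}\label{le:upper}
The frequencies in Proposition \ref{pr:corr} satisfy $\Om\le\Om_*+o(1)$ as
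$L\to\infty$ and $\eps\to0$, uniformly in $M$ and in the predictor.
\end{lemma}

\begin{proof}
For large $T$ choose $\Phi\in C^2(\R)$ with $\Phi=0$ on $(-\infty,-2T]$, $\Phi'=1$ on
$[-T,0]$, $0\le\Phi'\le1$ and $|\Phi''|\le C/T$. By \eqref{eq:shape}, $\Phi(u_*)$
has finite support. Let $W$ be the sum of copies of $\Phi(u_*)$ centred at the
cores, reflected in the horizontal axis at the negative ones. For large $L$ each copy
is supported well inside the region where the corresponding cut-off in
\eqref{eq:pred} equals $1$. We estimate $\sum_yH(A+DW)_{xy}$ in coordinates adapted
to the nearest core.

If $u_*(x)\ge1-T$, then $DW=Du_*$ on the bonds at $x$, and the sum is
$\Om_*+O(\eps)$. At all other points the distance to the cores tends to infinity
with $T$. There $|A|\le\eps+o_T(1)$, and $DW=tDu_*+O(1/T)$ on the four bonds at $x$,
with a common $t\in[0,1]$. By \eqref{eq:convex},
\[
  \sum_yH(tDu_*)\le t\sum_yH(Du_*)\le\Om_*+o_T(1).
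\]
Hence $\sum_yH(A+DW)\le\Om':=\Om_*+o_T(1)+O(\eps)$ everywhere.

Let $w:=\max(u-W)-(u-W)\ge0$. By \eqref{eq:secant}, $\cL w\le\Om'-\Om$ for an
admissible operator $\cL$. If $\Om>\Om'$, Lemma \ref{le:max} gives $\min w>0$, which
is false. So $\Om\le\Om'$. Now let $L\to\infty$ and $\eps\to0$, and then
$T\to\infty$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:dilute}}

{\it Proof of (1).} Take $U_*:=v+u_*$, with $v$ from Lemma \ref{le:core}. Since
$Dv\to0$ at infinity, $v=o(|x|)$, and the claim follows from \eqref{eq:spiral} and
\eqref{eq:shape}.

{\it Proof of (2).} Take any sequence of configurations with $L/(1+K)\to\infty$, and
one core in each. After a translation and a reflection, this core is positive and at
the origin. By Lemma \ref{le:pred}, $\eps\to0$, so $A\to\alpha$ pointwise. Lemma
\ref{le:upper} gives $\limsup\Om\le\Om_*$; on $\La$ this bound passes through the
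limit taken in \S\ref{sec:concl}. Every subsequential limit of $(Du,\Om)$ thus
satisfies the hypotheses of Lemma \ref{le:liouville}, and equals $(Du_*,\Om_*)$.
Since the sequence was arbitrary, the convergence is uniform.

{\it Proof of (3).} Let $u$ be the corrector, extended periodically and normalised to
vanish at one point. Then $[D\vartheta]-Du=A$, which tends to zero uniformly at
distances of order $L$ from the cores. Along a subsequence, $L^{-1}u(L\,\cdot)$
converges uniformly to a periodic Lipschitz function, and the rescaled cores
converge to a non-empty periodic, locally finite set $Z$. By (2), $\Om\to\Om_*$.
Lemma \ref{le:macro}(b) gives the formula along this subsequence. Every sequence has
such a subsequence, so the formula holds in general. \qed

\end{document}
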